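\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
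\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\subjclass[2020]{14E05, 14E30, 14J26, 14F08}
\keywords{Sarkisov links; conic bundles; maximal orders; Hilbertian fields; non-closed fields}

\title{Sarkisov distance of surfaces over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over a number field, or a finite field of odd characteristic, any two birational Mori fiber spaces of dimension two are joined by at most four Sarkisov links, and that four is optimal. Over these fields, the two-dimensional version of a boundedness conjecture of Corti therefore extends from del Pezzo surfaces to all Mori fiber spaces. Over $p$-adic fields there is no such bound.
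\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Sarkisov program, two birational Mori fiber spaces $X$ and $X'$ are joined by a chain of elementary birational maps, the Sarkisov links \cite{Cor95,Isk96}. We call the length of a shortest chain their \textit{Sarkisov distance} $\dist(X,X')$. The birational map is not prescribed: only the two ends of the chain are. Corti conjectured that this distance is bounded by an absolute constant when $X$ and $X'$ are complex Fano threefolds \cite[Conjecture 2.1]{Cor09}. Vikulova recently proved the analogue in dimension two: over any perfect field, birational del Pezzo surfaces of Picard rank one are at distance at most two \cite{Vik26}.

Most Mori fiber spaces of dimension two, however, are conic bundles. They do not form a bounded family, since the genus of the base and the number of singular fibers are arbitrary. It is observed in \cite[Remark 1.3]{Vik26} that over $\CC$ and $\RR$ the Hirzebruch surfaces are already arbitrarily far apart, whereas over $\QQ$ any two of them are joined by one link. This leaves open whether Corti's boundedness holds for \textit{all} two-dimensional Mori fiber spaces over a field such as $\QQ$. We show that it does, and we find the exact bound.

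\begin{theorem}\label{thm:four}
Let $\kk$ be a perfect field of characteristic different from $2$ that is Hilbertian or finite. Any two birational Mori fiber spaces $X$, $X'$ of dimension two over $\kk$ satisfy
\[
\dist(X,X')\leq 4.
\]
For every such field, equality holds for some pair.
\end{theorem}

Among the Hilbertian fields are all number fields, all finitely generated fields of characteristic zero, and the function fields of complex varieties of positive dimension \cite{FJ08}. The theorem is special to surfaces: a link changes the Picard rank by at most one, and rational Mori fiber spaces of dimension three have unbounded Picard rank. We make no claim about Corti's conjecture for Fano threefolds itself.

The proof has two parts. We say that two Mori conic bundles are \textit{equivalent} if some birational map between them preserves the fibrations. The first part replaces an arbitrarily long chain of elementary transformations by a single one, centered at a very large Galois orbit.

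\begin{theorem}\label{thm:one}
Let $\kk$ be as in Theorem~\ref{thm:four}, and let $X$ and $X'$ be equivalent Mori conic bundles over curves of any genus. If $\kk$ is Hilbertian, or if the fibrations have no section, then $\dist(X,X')\leq1$. In the remaining case, $\dist(X,X')\leq2$.
\end{theorem}

In the language of quaternion orders, this is a statement about neighbors in the sense of Kneser. Over finite fields we use the spectral argument that is familiar for lattices over $\ZZ$ (see \cite{Che22}).

The second part controls how often a chain has to change the fibration. The difficult case is $K_X^2=4$, where the two conic bundles on a quartic del Pezzo surface need not be equivalent (see \cite{PS26} for a recent study of conic bundles of this degree). Here we use the non-trivial component of the derived category. Its invariance under links is known \cite{AB18,ESS25}, but we need explicit formulas. The action of $\SL_2(\ZZ)$ on slopes that we exploit is modeled on the theory of tubular curves \cite{LM93,Kus09}.

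One might expect that a field with arbitrarily large Galois orbits always admits a bound. This is not so:

\begin{theorem}\label{thm:local}
Let $\kk$ be a finite extension of $\QQ_p$. For every even $n\geq8$ there are birational Mori conic bundles $X$, $X'$ over $\PP^1_\kk$, each with $n$ singular fibers, such that
\[
\dist(X,X')\geq\frac{n-2}{4}.
\]
\end{theorem}

The linear growth is optimal (Remark~\ref{rem:upper}). For the lower bound we count links by means of a groupoid homomorphism to a direct sum of copies of $\ZZ/2\ZZ$. Such homomorphisms are used in \cite{BLZ21,Sch22} to obtain quotients of Cremona groups. Ours is built to vanish on all birational self-maps, so that it only depends on the ends of a chain.

For rational surfaces, large orbits do suffice:

\begin{theorem}\label{thm:rational}
Let $\kk$ be any perfect field. The Sarkisov distance is bounded on the rational Mori fiber spaces of dimension two if and only if $[\bar\kk:\kk]>2$. In that case it is at most $5$.
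\end{theorem}

The ``only if'' part is the observation from \cite{Vik26} mentioned above.

\bigskip
Section~\ref{sec:prelim} collects the results we use on Sarkisov links and on maximal orders. Theorem~\ref{thm:one} is proved in Section~\ref{sec:large}. In Section~\ref{sec:derived} we pass through derived categories to treat conic bundles with $K_X^2=4$. Theorems~\ref{thm:four} and~\ref{thm:rational} follow in Section~\ref{sec:bound}, and Section~\ref{sec:local} contains the proof of Theorem~\ref{thm:local}.

\section{Preliminaries}\label{sec:prelim}

The field $\kk$ is always perfect. Surfaces and base curves are smooth, projective and geometrically irreducible, and maps are defined over $\kk$.

\subsection{The vertices: Mori fiber spaces}

A \textit{Mori fiber space} of dimension two is either a del Pezzo surface of Picard rank one or a \textit{Mori conic bundle}, that is, a conic bundle $\pi\colon X\to B$ over a curve with relative Picard rank one. Isomorphisms of Mori fiber spaces are required to preserve the fibration.

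We write $f\in\Pic(X_{\bar\kk})$ for the class of a geometric fiber when $B$ has genus zero. In this case $X$ has $8-K_X^2$ singular geometric fibers. The two components of a singular fiber are Galois conjugate. Hence a Mori conic bundle with a singular fiber has no section, and the only possible $\kk$-point on a singular fiber is its node.

\begin{definition}
Two Mori conic bundles $X\to B$ and $X'\to B'$ are \textit{equivalent} if there is a birational map $X\dashrightarrow X'$ that covers an isomorphism $B\simeq B'$.
\end{definition}

If $B$ has positive genus, then all rational curves on $X_{\bar\kk}$ lie in fibers. Every Mori fiber space birational to $X$ is then a conic bundle equivalent to $X$.

\subsection{The edges: Sarkisov links}

There are four types of links. A link of type III contracts one Galois orbit of curves on a Mori conic bundle to obtain a del Pezzo surface of rank one, and a link of type I is the inverse of such a map. A link of type II blows up one orbit and contracts another one, over the same base. A link of type IV passes from one Mori conic bundle structure on a surface to another one.

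\begin{definition}
The \textit{Sarkisov distance} $\dist(X,X')$ is the least number of links in a chain that starts at $X$ and ends at a Mori fiber space isomorphic to $X'$.
\end{definition}

An \textit{elementary transformation} of $X\to B$ at a closed point $b\in B$ blows up a $\kk(b)$-point of the smooth fiber over $b$ and contracts the strict transform of this fiber. It is one link, whatever the degree of $b$.

\begin{proposition}[{\cite[Theorems 2.5 and 2.6]{Isk96}, \cite[Theorem 4]{Isk79}}]\label{prop:isk}
For geometrically rational surfaces the following hold.
\begin{enumerate}
\item Birational Mori fiber spaces are joined by a chain of links.
\item The links of type II between Mori conic bundles are the elementary transformations. They preserve $K_X^2$.
\item\label{it:III} A Mori conic bundle $X$ admits a link of type III if and only if $K_X^2\in\{3,5,6\}$ or $X=\FF_1$.
\item\label{it:IV} If $X$ admits a link of type IV, then $K_X^2\in\{1,2,4,8\}$. If $K_X^2\leq 2$, an automorphism of $X$ exchanges the two fibrations. If $K_X^2=8$, then $X$ is the product of the two bases.
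\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 1.2 and Section 2]{Vik26}}]\label{prop:vik}
Birational del Pezzo surfaces of Picard rank one are at distance at most $2$. If $\kk$ has extensions of degree $2$ and $3$, there is a rational del Pezzo surface of degree $6$ and rank one at distance exactly $2$ from $\PP^2$.
\end{proposition}

\begin{proposition}[{\cite[Lemma 6.13]{Sch22}}]\label{prop:sch}
A rational Mori conic bundle that is not a Hirzebruch surface has $K_X^2\in\{5,6\}$ and is obtained from $\PP^2$ by at most two links.
\end{proposition}

\subsection{Conic bundles and maximal orders}\label{sec:orders}

Whenever orders appear, we assume that the characteristic is not $2$. Let $Q$ be a quaternion algebra over $\kk(B)$, possibly split, and let $\Nrd$ be its reduced norm. We use the classical correspondence
\[
\cA\longmapsto X(\cA)
\]
between the maximal $\cO_B$-orders in $Q$ and the Mori conic bundles over $B$ whose generic fiber is identified with the conic of $Q$ (see \cite{AM72,CI12}, and \cite{Rei75} for the theory of orders). Two such bundles are isomorphic over $B$ if and only if the orders are conjugate under $Q^*$.

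A maximal order is determined by its completions at the closed points $b\in B$, and finitely many of these can be changed at will. There are three cases.
\begin{enumerate}
\item The completion $Q_b$ is split. Then the fiber is $\PP^1_{\kk(b)}$, and the maximal orders of $Q_b$ are the vertices of the Bruhat--Tits tree. Replacing $\cA_b$ by a neighboring vertex is the same as performing an elementary transformation at $b$.
\item $Q_b$ is an unramified division algebra. Then the fiber is smooth without a $\kk(b)$-point, and all reduced norms have even order at $b$.
\item $Q_b$ is ramified. Then the fiber is singular.
\end{enumerate}
In the last two cases $Q_b$ has only one maximal order. In each case there is exactly one simple right $\cA$-module supported at $b$. Its dimension over $\kk(b)$ is $2$, $4$ and $2$, respectively. Its endomorphism ring is respectively $\kk(b)$, a quaternion algebra, and a quadratic extension of $\kk(b)$.

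Modules are coherent right modules, unless stated otherwise. The category of $\cA$-modules is hereditary, and the torsion submodule of a module is a direct summand.

\section{Links with a large base orbit}\label{sec:large}

\subsection{Hirzebruch surfaces}

\begin{lemma}\label{lem:hirz}
Let $\kk$ be a perfect field with an extension of degree $d\geq n$. Then there is a link from $\FF_n$ to $\FF_e$, where $e\in\{0,1\}$ is congruent to $n+d$ modulo $2$.
\end{lemma}

\begin{proof}
Let $P\in\kk[x,y]$ be an irreducible form of degree $d$, and write $n+d=2a+e$. Then $a\geq n$. Every monomial of degree $d$ is divisible by $x^a$ or by $y^{a-n}$, so $P=x^aS-y^{a-n}R$ for forms $R$ and $S$ of degrees $a+e$ and $a+e-n$. The map
\[
\begin{pmatrix}x^a&R\\y^{a-n}&S\end{pmatrix}\colon\cO(-a)\oplus\cO(-a-e)\longrightarrow\cO\oplus\cO(-n)
\]
has determinant $P$. Its cokernel is thus the residue field of the closed point $P=0$, and its projectivization is an elementary transformation.
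\end{proof}

\subsection{Hilbertian fields}

We use the Hilbert property in the following form \cite[Chapter 12]{FJ08}. If $Z\to U$ is a finite \'etale cover of a non-empty open subset of an affine space and $Z$ is integral, then the fiber over some $\kk$-point is integral.

\begin{lemma}\label{lem:hilbert}
Let $\kk$ be Hilbertian, and let $\cA$ and $\cA'$ be maximal orders in $Q$. There is $x\in Q^*$ such that $X(x^{-1}\cA x)$ and $X(\cA')$ differ by one elementary transformation.
\end{lemma}

\begin{proof}
Consider the lattice $\cI=(\cA\cA')(D)\subset Q$, where $D$ is a divisor on $B$. It is a left $\cA$-module and a right $\cA'$-module. One-sided ideals of a maximal order are locally principal, so for each $b$ there is $g_b\in Q_b^*$ with
\[
\cI_b=\cA_bg_b,\qquad\cA'_b=g_b^{-1}\cA_bg_b.
\]
The reduced norm is a quadratic form on $\cI$ with values in the line bundle $\cN$ that is locally generated by $\Nrd(g_b)$. This form is non-zero on every fiber of $\cI$, and non-degenerate wherever $Q$ is unramified.

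Choose $D$ of such large degree that $V=H^0(B,\cI)$ generates the $1$-jets of $\cI$ at all geometric points, and that $\deg\cN$ is larger than the degree of the ramification divisor of $Q$. We view $V$ as an affine space and consider the divisor
\[
Z=\{(x,b)\mid\Nrd(x)\text{ vanishes at }b\}\subset V\times B.
\]
It contains no fiber $V\times\{b\}$, so all its components dominate $B$. Its generic fiber over $B$ is a cone over a smooth quadric surface, which is integral. Hence $Z$ is integral.

Over the open set of those $x$ with $\Nrd(x)\neq0$, the map $Z\to V$ is finite and flat of degree $\deg\cN$. By the condition on jets, there is a geometric point $(x,b)$ such that $\Nrd(x)$ has a simple zero at $b$. So $Z\to V$ is generically \'etale. The Hilbert property gives $x\in V(\kk)$ such that the zero divisor of the section $\Nrd(x)$ of $\cN$ is one reduced closed point $b$. For reasons of degree, $Q$ is unramified at $b$.

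At each point $c\neq b$, the element $xg_c^{-1}$ is a unit of $\cA_c$, so $x^{-1}\cA_cx=\cA'_c$. At $b$, the reduced norm of $y=xg_b^{-1}\in\cA_b$ has order one. Therefore $Q_b$ is split and $y^{-1}\cA_by$ is a neighbor of $\cA_b$. Conjugating by $g_b$ shows that $x^{-1}\cA_bx$ is a neighbor of $\cA_b'$.
\end{proof}

\subsection{Finite fields}

Over a finite field, every divisor class of sufficiently large degree on $B$ contains a closed point. This is Dirichlet's theorem for function fields, a consequence of Weil's bounds.

\begin{lemma}\label{lem:finite}
The conclusion of Lemma~\ref{lem:hilbert} also holds if $\kk$ is finite and $Q$ is a division algebra.
\end{lemma}

\begin{proof}
Let $K=\kk(B)$, let $G=\PGL_1(Q)$, and let $U\subset G(\mathbb A_K)$ be the stabilizer of $\cA$. The conjugacy classes of maximal orders form the finite set
\[
\cC=G(K)\backslash G(\mathbb A_K)/U.
\]
The reduced norm induces a surjection $\nu\colon\cC\to P$, where $P$ is the quotient of $\Pic(B)/2\Pic(B)$ by the classes of the ramified points. At an unramified point $b$, the algebra is split and an order has $q_b+1$ neighbors, where $q_b=|\kk(b)|$. Passing to a neighbor changes $\nu$ by $[b]$. Let $T_b$ be the Hecke operator on $L^2(\cC)$ that sums over these neighbors.

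The functions that factor through $\nu$ form the part of $L^2(\cC)$ that comes from one-dimensional automorphic representations. By the Jacquet--Langlands correspondence \cite{JL70}, the eigenvalues of $T_b$ on the orthogonal complement are Hecke eigenvalues of cuspidal representations of $\PGL_2$. By Drinfeld's theorem \cite{Dri88}, they have absolute value at most $2\sqrt{q_b}$.

Let $c,c'\in\cC$ be the classes of $\cA$ and $\cA'$. The projection of the indicator function $\mathbf1_{c}$ to the first part is $\varepsilon\mathbf1_{\nu^{-1}(\nu(c))}$ for some $\varepsilon>0$. If $[b]=\nu(c)-\nu(c')$, then
\[
(T_b\mathbf1_{c})(c')=\varepsilon(q_b+1)+O(\sqrt{q_b}),
\]
with an implied constant that does not depend on $b$. There are such points $b$ of arbitrarily large degree, so this number is positive for one of them. It counts the neighbors of $\cA'$ at $b$ that are conjugate to $\cA$.
\end{proof}

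\begin{proof}[Proof of Theorem~\ref{thm:one}]
After identifying the bases and the generic fibers, we have $X=X(\cA)$ and $X'=X(\cA')$ for two orders in the same algebra $Q$. By Lemmas~\ref{lem:hilbert} and~\ref{lem:finite}, we may assume that $\kk$ is finite and $Q$ is split.

Then $X=\PP(E)$ for an extension $0\to L\to E\to N\to0$ of line bundles. For a closed point $b$, the kernel of $E\to N\otimes\kk(b)$ is an extension of $N(-b)$ by $L$, and it splits if $\deg b$ is large. So one link leads from $X$ to $\PP(\cO\oplus L^{-1}N(-b))$. In the same way, one link leads from $X'$ to $\PP(\cO\oplus L'^{-1}N'(-b'))$. By Dirichlet's theorem we can choose $b$ and $b'$ of large degree such that these two surfaces are isomorphic.
\end{proof}

\section{A detour through derived categories}\label{sec:derived}

\begin{definition}
Two Mori conic bundles $X$ and $X'$ are \textit{close} if they are equivalent, or if there is a link of type IV from a bundle equivalent to $X$ to a bundle equivalent to $X'$.
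\end{definition}

We will see in Section~\ref{sec:bound} that closeness is a transitive relation. The present section deals with the case $K_X^2=4$. Equivalences of categories are exact and $\kk$-linear.

\subsection{The category of a conic bundle}

Let $\pi\colon X=X(\cA)\to B$ be a Mori conic bundle over a curve of genus zero, and put
\[
\cT=\{F\in\Db(X)\mid R\pi_*F=0\},
\]
so that $\Db(X)=\langle\cT,\pi^*\Db(B)\rangle$. There is a unique non-split extension
\[
0\to\omega_\pi\to\cJ\to\cO_X\to0.
\]
It satisfies $\cJ\in\cT$ and $\pi_*\cEnd(\cJ)\simeq\cA$ \cite{CI12}. The bundle $\cJ$ is a relative tilting bundle for $\cT$. That is, $R\pi_*\cHom(\cJ,-)$ identifies $\cT$ with the bounded derived category of $\cA$-modules, compatibly with twists by line bundles on $B$, and it sends $\cJ$ to $\cA$. This is Kuznetsov's description of the derived category of a conic bundle (\cite[Theorem 4.2]{Kuz08}; see \cite{ABB14} for a general base).

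Since $R\Gamma(\cJ)=0$, we have $R\Gamma(B,\cA)=\RHom(\cJ,\cJ)=\RHom(\omega_\pi,\cJ)$. Over $\bar\kk$ the class of $\omega_\pi^{-1}$ is $-K_X-2f$. The extension above and Riemann--Roch now give
\begin{equation}\label{eq:chi}
h^0(\cA)=1+h^0(-K_X-2f),\qquad\chi(\cA)=K_X^2-4.
\end{equation}

\textbf{For the rest of this section, all conic bundles satisfy $K_X^2=4$.} In particular $\chi(\cA)=0$, and $Q$ is a division algebra.

\begin{lemma}\label{lem:typeIV}
The bundle $X$ admits a link of type IV if and only if $H^0(\cA)=\kk$. In this case, the second fibration has fiber class $-K_X-f$.
\end{lemma}

\begin{proof}
A second fiber class $f'$ is a rational combination of $K_X$ and $f$ with $f'^2=0$ and $K_X\cdot f'=-2$. This forces $f'=-K_X-f$. If this class is nef, then $-K_X-2f$ is not effective because $(-K_X-2f)\cdot f'=-2$. So $H^0(\cA)=\kk$ by~\eqref{eq:chi}.

Conversely, put $f'=-K_X-f$. Riemann--Roch gives $h^0(f')\geq2$. Assume that $f'$ is not nef. As it is positive on the components of fibers, the fixed part of $|f'|$ has a non-zero horizontal part $H$, which is Galois invariant. There is no section and $f'\cdot f=2$, so $H\cdot f=2$. Thus $H\sim-K_X-mf$ for an integer $m$. The class $f'-H=(m-1)f$ moves, so $m\geq2$ and $-K_X-2f$ is effective.

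Hence $H^0(\cA)=\kk$ implies that $f'$ is nef. A nef class with $f'^2=0$ and $K_X\cdot f'=-2$ on a rational surface defines a fibration into rational curves. This fibration descends to $\kk$, and it is a Mori conic bundle because $X$ has Picard rank two.
\end{proof}

For an $\cA$-module $F$, let $r(F)$ be the dimension of its generic fiber over $Q$, and let $\chi(F)$ be its Euler characteristic as a sheaf on $B$. The Grothendieck group $K_0(\cT)$ is generated by $\cA$ and the simple torsion modules, so $\chi$ takes only even values. Let $\Lambda=\ZZ u\oplus\ZZ v$, with the symplectic form $\langle u,v\rangle=1$, and define the \textit{class} of $F\in\cT$ as
\[
[F]=r(F)\,u+\tfrac12\chi(F)\,v\in\Lambda.
\]
So $[\cA]=u$, and the classes of torsion modules are multiples of $v$.

\begin{lemma}\label{lem:euler}
The Euler form of $\cT$ is $\chi(F,G)=2\langle[F],[G]\rangle$.
\end{lemma}

\begin{proof}
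The claim is that $\chi(F,G)=r(F)\chi(G)-r(G)\chi(F)$. It is clear for $F=\cA$. For $F=\cA/\cA(-b)$, both sides equal $-4\deg(b)\,r(G)$. In $K_0(\cT)$, this module is a positive multiple of the simple module at $b$. So the claim holds on generators.
\end{proof}

It follows that $\Lambda\otimes\QQ$ is the quotient of $K_0(\cT)\otimes\QQ$ by the kernel of the Euler form. Hence an equivalence $\cT'\to\cT$ induces a symplectic isomorphism $\Lambda'\otimes\QQ\to\Lambda\otimes\QQ$. We call the equivalence \textit{integral} if it maps $\Lambda'$ onto $\Lambda$.

\begin{lemma}\label{lem:recognize}
If an equivalence $\cT'\to\cT$ sends $v'$ to $v$, then the conic bundles $X'$ and $X$ are equivalent.
\end{lemma}

\begin{proof}
The equivalence preserves the rank $r(F)=\langle[F],v\rangle$. By heredity, every object is a direct sum of shifts of indecomposable modules. Such a summand has rank zero if and only if it is torsion. So the subcategories of complexes with torsion cohomology correspond to each other. The quotients by these subcategories are $\Db(Q')$ and $\Db(Q)$, and these are therefore equivalent. Taking the endomorphism ring of an indecomposable object gives an isomorphism of $\kk$-algebras $Q'\simeq Q$. It induces an isomorphism of the centers, hence of the base curves, and an isomorphism of the generic fibers.
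\end{proof}

\subsection{The effect of links}

Let $\cL$ be a torsion-free $\cA$-module of rank one. Then $\cA'=\cEnd_\cA(\cL)$ is a maximal order in $Q$, and every maximal order $\cA'$ arises in this way, from $\cL=\cA'\cA$. Tensoring with $\cL$ is a Morita equivalence $\cT'\to\cT$. It preserves the rank and the Euler form, so it is integral and
\begin{equation}\label{eq:morita}
u'\mapsto[\cL],\qquad v'\mapsto v.
\end{equation}
This covers equivalent conic bundles. We turn to links of type IV.

\begin{lemma}\label{lem:mutation}
Let $\pi_i\colon X\to B_i$, for $i=1,2$, be the two sides of a link of type IV. There is an integral equivalence $\cT_2\to\cT_1$ with
\[
u_2\mapsto-u_1+4v_1,\qquad v_2\mapsto-u_1+3v_1.
\]
Under this identification, $u_1\equiv u_2\equiv v_1+v_2\pmod2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:typeIV}, $-K_X=f_1+f_2$. On a curve of genus zero, the bundle $\cO(1)^{\oplus2}$ is defined over $\kk$, and together with $\cO$ it generates the derived category. Let $\cV$ be its pullback from $B_2$, and let $\cV'=\cV\otimes\omega_X$. Over $\bar\kk$ we have $\cV'\simeq\cO(-f_1)^{\oplus2}$, so $\langle\cV',\cO_X\rangle=\pi_1^*\Db(B_1)$. By Serre duality and a left mutation $\mathbb L$ through $\cV'$,
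\[
\Db(X)=\langle\cT_2,\cO_X,\cV\rangle=\langle\cV',\cT_2,\cO_X\rangle=\langle\mathbb L\cT_2,\cV',\cO_X\rangle.
\]
Hence $\mathbb L$ is an equivalence from $\cT_2$ to $\cT_1$. In $K_0(X_{\bar\kk})$ it is given by
\[
\mathbb LF=F-\chi(F(f_1))\cdot\cO(-f_1).
\]

An object of $\cT_1$ of class $ru_1+sv_1$, seen as a complex on $X$, has rank $2r$ and first Chern class $r(f_1-f_2)+sf_1$. As in Lemma~\ref{lem:euler}, it suffices to check this for $\cJ_1$ and its restrictions to fibers, where it is immediate. Moreover, $\chi(\cO(af_1+bf_2))=1+a+b+2ab$. We obtain the following values.
\[
\begin{array}{c|c|c|c|c|c}
F&[F]&\chi(F(f_1))&\operatorname{rk}\mathbb LF&c_1(\mathbb LF)&[\mathbb LF]\\\hline
\cJ_2&u_2&4&-2&3f_1+f_2&-u_1+4v_1\\
\cJ_2(2f_2)&u_2+4v_2&12&-10&11f_1+5f_2&-5u_1+16v_1
\end{array}
\]
The formulas follow.
\end{proof}

\begin{lemma}\label{lem:transitive}
Assume that $X$ admits a link of type IV. Let $w\in\Lambda$ be a primitive vector with $w\equiv v\pmod2$. Then some integral autoequivalence of $\cT$ sends $v$ to $w$.
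\end{lemma}

\begin{proof}
Let $\Gamma\subset\SL(\Lambda)$ be the group induced by the integral autoequivalences. It contains $-1$, which comes from the shift. Write $t_z(x)=x+\langle x,z\rangle z$, and put $\alpha=t_v^2$ and $\gamma=t_u^2$. Together with $-1$, these two elements generate the principal congruence subgroup $\Gamma(2)$. We exhibit three elements of $\Gamma$.

First, tensoring with $\omega_B^{-1}$ acts as $t_v^4=\alpha^2$.

Second, we show that $\cA$ is a spherical object. By Lemma~\ref{lem:typeIV} and~\eqref{eq:chi}, both $\End(\cA)$ and $\Ext^1(\cA,\cA)=H^1(\cA)$ have dimension one. So the module $\omega_\cA=\cHom_{\cO_B}(\cA,\omega_B)$ has a non-zero section. The corresponding map $\cA\to\omega_\cA$ is injective because $Q$ is a division algebra. It is an isomorphism because both modules have Euler characteristic zero. Serre duality on $B$ thus gives
\[
\Ext^i(\cA,F)^*\simeq\Ext^{1-i}(F,\omega_\cA)\simeq\Ext^{1-i}(F,\cA),
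\]
functorially in $F$. So $\cA$ is spherical, and the associated twist is an autoequivalence \cite{ST01}. It acts by $x\mapsto x-2\langle u,x\rangle u$, that is, as $\gamma$.

Third, we tensor with the anticanonical bundle of the second base. By Lemma~\ref{lem:mutation} this gives $t_{u-3v}^4\in\Gamma$. Conjugating by $\alpha^2$ gives $t_{u+v}^4\in\Gamma$. Evaluating on $u$ and $v$ shows that $t_{u+v}^2\alpha\gamma=-1$. So $\Gamma$ contains $(\alpha\gamma)^2$, and therefore also $\alpha\gamma\alpha^{-1}=(\alpha\gamma)^2\gamma^{-1}\alpha^{-2}$.

The subgroup $\Gamma'=\langle-1,\alpha^2,\gamma,\alpha\gamma\alpha^{-1}\rangle$ of $\Gamma$ is normalized by $\alpha$, so $\Gamma(2)=\Gamma'\cup\Gamma'\alpha$. As $\alpha$ fixes $v$, we get $\Gamma'v=\Gamma(2)v$. This is the set of primitive vectors congruent to $v$ modulo $2$.
\end{proof}

\subsection{Shortening a chain}

\begin{proposition}\label{prop:degree4}
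Let $X_1,X_2,X_2',X_3$ be Mori conic bundles with $K^2=4$. Assume that $X_2$ and $X_2'$ are equivalent, and that there are links of type IV from $X_1$ to $X_2$ and from $X_2'$ to $X_3$. Then $X_1$ and $X_3$ are close.
\end{proposition}

\begin{proof}
We identify the four categories and their lattices using~\eqref{eq:morita} and Lemma~\ref{lem:mutation}. Then $v_2'=v_2$, and modulo $2$ we have
\[
u_1\equiv v_1+v_2,\qquad u_2'\equiv v_2+v_3.
\]
In particular, neither $v_1$ nor $v_3$ is congruent to $v_2$. If $v_3\equiv v_1$, then $X_1$ and $X_3$ are equivalent by Lemmas~\ref{lem:transitive} and~\ref{lem:recognize}. So we may assume that $v_3\equiv v_1+v_2\equiv u_1$. Then $u_2'\equiv v_1$.

We first find a rational point. The object $\cA_2'$ has class $u_2'$ and endomorphism ring $\kk$. By Lemma~\ref{lem:transitive} for $X_1$, there is also an object of class $v_1$ with endomorphism ring $\kk$. Up to a shift, it is a torsion $\cA_1$-module of dimension two over $\kk$. By the list of simple modules in Section~\ref{sec:orders}, it is supported at a $\kk$-point of $B_1$ whose fiber $C$ is isomorphic to $\PP^1_\kk$.

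The curve $C$ is a double cover of $B_2$. A $\kk$-point of $C$ that lies on a singular fiber of $X_2\to B_2$ is the node of this fiber, and hence a ramification point of $C\to B_2$. There are only two ramification points, while $C$ has more than two $\kk$-points. So some smooth fiber of $X_2\to B_2$ contains a $\kk$-point. The simple $\cA_2$-module at the corresponding point of $B_2$ has class $v_2$ and endomorphism ring $\kk$.

Now $u_1+v_1$ is primitive and congruent to $v_2$. By Lemma~\ref{lem:transitive} for $X_2$, there is an object of class $u_1+v_1$ with endomorphism ring $\kk$. Up to an even shift, it is an indecomposable $\cA_1$-module $\cL$ of rank one, which is necessarily torsion-free. Let $Y=X(\cEnd_{\cA_1}(\cL))$. This bundle is equivalent to $X_1$. Since $\End(\cL)=\kk$, Lemma~\ref{lem:typeIV} gives a link of type IV from $Y$ to a bundle $Y'$. By~\eqref{eq:morita} and Lemma~\ref{lem:mutation},
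\[
v_{Y'}\equiv u_Y+v_Y=(u_1+v_1)+v_1\equiv v_3\pmod 2.
\]
So $Y'$ is equivalent to $X_3$, by Lemmas~\ref{lem:transitive} and~\ref{lem:recognize}.
\end{proof}

\section{Bounding the distance}\label{sec:bound}

\begin{lemma}\label{lem:close}
Assume that the characteristic is not $2$. Two geometrically rational Mori conic bundles that are joined by a chain of links of type II and IV are close.
\end{lemma}

\begin{proof}
The number $K^2$ is constant along the chain. If $K^2\notin\{4,8\}$, all bundles in the chain are equivalent by Proposition~\ref{prop:isk}\,\ref{it:IV}. Otherwise, by induction on the number of links of type IV, it suffices to treat four bundles $X_1,X_2,X_2',X_3$ that are related as in Proposition~\ref{prop:degree4}. That proposition settles the case $K^2=4$.

If $K^2=8$, there are conics $C_1,C_2,C_3$ such that $X_1$ is $C_1\times C_2\to C_1$ and $X_3$ is $C_2\times C_3\to C_3$, and such that $C_1$ and $C_3$ become isomorphic over $\kk(C_2)$. By Witt's theorem, the kernel of $\operatorname{Br}(\kk)\to\operatorname{Br}(\kk(C_2))$ is generated by $[C_2]$. So $[C_3]=[C_1]$ or $[C_3]=[C_1]+[C_2]$. In the first case $X_1\simeq X_3$. In the second case, $C_2\simeq C_3$ over $\kk(C_1)$ and $C_2\simeq C_1$ over $\kk(C_3)$. Then $X_1$ and $X_3$ are equivalent to the two projections of $C_1\times C_3$.
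\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
If $X$ is not geometrically rational, then $X$ and $X'$ are equivalent conic bundles and Theorem~\ref{thm:one} applies. Otherwise we distinguish three cases.

\textit{The surfaces are rational.} Hilbertian fields and finite fields have extensions of every degree. By Lemma~\ref{lem:hirz}, each Hirzebruch surface is at distance at most $1$ from $\FF_1$, and so at most $2$ from $\PP^2$. By Propositions~\ref{prop:vik} and~\ref{prop:sch}, every other rational Mori fiber space is also at distance at most $2$ from $\PP^2$. Hence $\dist(X,X')\leq4$.

\textit{The surfaces are not rational, but are birational to a del Pezzo surface of rank one.} Suppose that $X$ is a conic bundle, and take a chain from $X$ to such a del Pezzo surface. The number $K^2$ does not change before the first link of type III, and this link does not start at $\FF_1$. By Proposition~\ref{prop:isk}\,\ref{it:III}, we have $K_X^2\in\{3,5,6\}$ and $X$ itself admits a link of type III. The same applies to $X'$. So Proposition~\ref{prop:vik} gives $\dist(X,X')\leq1+2+1$.

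\textit{The surfaces are not birational to a del Pezzo surface of rank one.} Then any chain from $X$ to $X'$ consists of links of type II and IV between conic bundles, so $X$ and $X'$ are close by Lemma~\ref{lem:close}. If $\kk$ is finite, no conic bundle in this birational class has a section, since its base is $\PP^1$ and it would be rational. So the first bound of Theorem~\ref{thm:one} applies, and $\dist(X,X')\leq1+1+1$.

It remains to see that the bound is attained. Let $S$ be the sextic del Pezzo surface from Proposition~\ref{prop:vik}. A link from a Hirzebruch surface ends at a Hirzebruch surface, unless it is $\FF_1\to\PP^2$. So every chain from $\FF_2$ to $S$ passes through $\FF_1$ and then through $\PP^2$, and it has length at least $1+1+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
If $[\bar\kk:\kk]>2$, then $\kk$ has finite extensions of arbitrarily large degree, by the Artin--Schreier theorem (see \cite[Lemma 4.2]{Sch22}). By Lemma~\ref{lem:hirz}, each Hirzebruch surface is linked to $\FF_0$ or $\FF_1$, and these two are linked to each other. So it is at distance at most $3$ from $\PP^2$ and from every Hirzebruch surface. All other rational Mori fiber spaces are at distance at most $2$ from $\PP^2$. This gives the bound $5$.

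If $[\bar\kk:\kk]\leq2$, an elementary transformation changes the index of a Hirzebruch surface by at most $2$. Hence $\dist(\FF_n,\PP^2)\geq(n-1)/2$.
\end{proof}

\section{Conic bundles over \texorpdfstring{$p$}{p}-adic fields}\label{sec:local}

Let $\kk$ be a finite extension of $\QQ_p$, with uniformizer $\varpi$ and valuation $\val$. We normalize it by $\val(\varpi)=1$ and extend it to $\bar\kk$. Let $\kk(\sqrt a)$ be the unramified quadratic extension. An element of $\kk^*$ is a norm from this extension if and only if its valuation is even.

Fix an even number $n\geq8$, and choose $e_1,\ldots,e_n\in\kk$ such that
\[
\val(e_i)=2i
\]
and such that no non-trivial automorphism of $\PP^1$ preserves the set $\{e_1,\ldots,e_n\}$. This is possible because the first condition defines a Zariski dense set of $n$-tuples, and the second one holds for a general $n$-tuple. Put
\[
F(t)=\prod_{i=1}^n(t-e_i),\qquad Q=(a,F)_{\kk(t)}.
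\]
The algebra $Q$ is ramified exactly at $e_1,\ldots,e_n$. So the bundles $X(\cA)\to\PP^1$ have $n$ singular fibers and $K^2=8-n\leq0$. By Proposition~\ref{prop:isk}, their only links are elementary transformations.

\subsection{A groupoid homomorphism}

Let $M$ be the quotient of $(\ZZ/2\ZZ)^n$ by the vector $(1,\ldots,1)$. For a closed point $b\in\mathbb A^1\setminus\{e_1,\ldots,e_n\}$ with monic minimal polynomial $P_b$, put
\[
\Phi(b)=\big(\val P_b(e_1),\ldots,\val P_b(e_n)\big)\in M,
\]
and put $\Phi(\infty)=0$. For two maximal orders in $Q$ we define
\[
\Phi(\cA,\cA')=\sum_b\delta_b(\cA,\cA')\,\Phi(b).
\]
Here $b$ runs over the points where $Q_b$ is split, and $\delta_b$ is the distance in the Bruhat--Tits tree. Since trees are bipartite,
\[
\Phi(\cA,\cA'')=\Phi(\cA,\cA')+\Phi(\cA',\cA'').
\]

\begin{lemma}\label{lem:vanish}
For all $g\in Q^*$ we have $\Phi(\cA,g^{-1}\cA g)=0$.
\end{lemma}

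\begin{proof}
Factor the reduced norm as
\[
h=\Nrd(g)=c\prod_{j=1}^n(t-e_j)^{m_j}\prod_bP_b^{m_b},\qquad c\in\kk^*.
\]
If $Q_b$ is split, then $\delta_b(\cA,g^{-1}\cA g)\equiv m_b\pmod2$. At the other unramified points, $m_b$ is even. So we have to show that $\sum_bm_b\Phi(b)=0$.

We can write $h=N(g_0)-F\cdot N(g_1)$, where $N$ is the norm from $\kk(\sqrt a)(t)$ to $\kk(t)$. At $t=e_i$, the first term has even order and the second one has odd order, unless it is zero. Hence the leading coefficient of the Laurent expansion of $h$ at $e_i$ is either a norm from $\kk(\sqrt a)$, or $-F'(e_i)$ times such a norm. All differences $e_i-e_j$ have even valuation, so this coefficient has even valuation in both cases. On the other hand, it equals
\[
c\prod_{j\neq i}(e_i-e_j)^{m_j}\prod_bP_b(e_i)^{m_b}.
\]
Therefore $\sum_bm_b\val P_b(e_i)\equiv\val(c)\pmod2$ for every $i$. The right-hand side does not depend on $i$, so the sum vanishes in $M$.
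\end{proof}

\subsection{Long chains}

For $x\in M$, let $\ell(x)$ be the number of indices $i<n$ with $x_i\neq x_{i+1}$. This is well defined, and $\ell(x+y)\leq\ell(x)+\ell(y)$. The next lemma explains why large orbits provide no shortcut over $\kk$.

\begin{lemma}\label{lem:short}
Every closed point $b\notin\{e_1,\ldots,e_n\}$ satisfies $\ell(\Phi(b))\leq2$.
\end{lemma}

\begin{proof}
We may assume $b\neq\infty$. Let $\theta$ be a root of $P_b$ and let $d=\deg P_b$. The valuation on $\bar\kk$ is Galois invariant, so $\val P_b(e_i)=d\val(e_i-\theta)$. If $2i<\val\theta$, this is the even number $2di$. If $2i>\val\theta$, it is $d\val\theta$, independently of $i$. At most one index satisfies $2i=\val\theta$. So the parity changes at most twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $j=1,\ldots,\frac n2-1$, consider the $\kk$-point $b_j=\varpi^{4j+1}$. The valuation of $b_j-e_i$ is even for $i\leq2j$ and odd for the remaining $n-2j$ indices. So $\val F(b_j)$ is even, and $Q$ is split at $b_j$. Moreover, the coordinates of $\Phi(b_j)$ change exactly once, between the positions $2j$ and $2j+1$.

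Fix a maximal order $\cA$, and let $\cA'$ be obtained from it by passing to a neighbor at each $b_j$. Then
\[
\ell(\Phi(\cA,\cA'))=\tfrac n2-1.
\]
A chain of $m$ links that starts at $X=X(\cA)$ ends at $X(\cA'')$ for some maximal order $\cA''$, and $\ell(\Phi(\cA,\cA''))\leq2m$ by Lemma~\ref{lem:short}. Suppose that $X(\cA'')$ is isomorphic to $X'=X(\cA')$. The induced automorphism of $\PP^1$ preserves $\{e_1,\ldots,e_n\}$, so it is the identity. Hence $\cA''$ is conjugate to $\cA'$, and $\Phi(\cA,\cA'')=\Phi(\cA,\cA')$ by Lemma~\ref{lem:vanish}. We conclude that $2m\geq\frac n2-1$.
\end{proof}

\begin{remark}\label{rem:upper}
Over any perfect field of characteristic different from $2$, equivalent Mori conic bundles $X(\cA)$ and $X(\cA')$ over $\PP^1$ with $n\geq1$ singular geometric fibers are at distance at most $n/2$. So Theorem~\ref{thm:local} has the right order of growth.

Indeed, write $\cA'=\cEnd_\cA(\cL)$ for a torsion-free module $\cL$ of rank one, and twist $\cL$ by a line bundle so that $1\leq\chi(\cL)\leq4$. A non-zero section gives an injection $\cA\to\cL$. By~\eqref{eq:chi} we have $\chi(\cA)=4-n$, so the cokernel has dimension at most $n$ and length at most $n/2$. Along a composition series, the endomorphism orders of two consecutive modules are equal or are neighbors at one point.
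\end{remark}

\end{document}
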